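\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb{Z}/2}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\rC}{{\mathsf{C}}}
\newcommand{\str}{{\mathsf{str}}}
\newcommand{\MF}{{\mathrm{MF}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bro}{\langle\,\rangle}

\title[Matrix factorizations and the twisted de Rham complex]{Matrix factorizations and the twisted de Rham complex: A direct comparison of connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
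We give a short proof of Shklyarov's theorem identifying the negative cyclic homology of the category of matrix factorizations, together with its connection, with the twisted de Rham cohomology. The two complexes are compared by a single supertrace map. The connections are matched by an explicit homotopy, which comes from the fact that the differential of the category is inner. The map is shown to be a quasi-isomorphism by computing its fiber at the critical point. Only textbook homological algebra is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Hodge theory of categories \cite{KKP,KS}, the Hodge filtration is replaced by a module over $\C[[u]]$ with a meromorphic connection. For matrix factorizations, Shklyarov \cite{Shk} proved that this structure agrees with one long known in singularity theory. The purpose of this paper is to give an elementary proof of his theorem. We first describe the two objects being compared.

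Let $R=\C[y_1,\ldots,y_k]$ be the ring of functions on $Y=\C^k$. Let $w\in R$ vanish at the origin and have the origin as its only critical point. The geometric object is the twisted de Rham complex $(\Omega(Y)[[u]],-dw+ud)$, where $\Omega(Y)$ is the algebra of polynomial differential forms and $dw$ acts by left multiplication. Its cohomology is classically known to be a free $\C[[u]]$-module of finite rank, that is, a bundle on the formal disk. After $u$ is inverted, it acquires the connection
\begin{equation}\label{nablaw}
\nabla^w=\frac{d}{du}+\frac{w}{u^2}+\frac{\Gamma}{u},\qquad \Gamma|_{\Omega^p(Y)}=-\frac p2 .
\end{equation}

The categorical object comes from the differential $\ZZ$-graded (dg) category $\MF(w)$. An object of $\MF(w)$ is a free module $E=R\otimes\C^{p|q}$ with an odd endomorphism $D=D_E$ such that $D^2=w$. The morphisms are all $R$-linear maps, and the differential is $\delta=[D,-]$. Let $\rC(\MF(w))$ be the Hochschild complex of this category, with Hochschild differential $b$ and Connes differential $B$. Its canonical connection $\nabla$ is recalled in section \ref{canonical}.

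\begin{theorem}[{\cite[Theorem 1.1]{Shk}}]\label{main}
The supertrace map \eqref{Phi} induces an isomorphism of $\ZZ$-graded bundles on the formal disk
$$
H^*(\rC(\MF(w))[[u]],b+uB)\cong H^*(\Omega(Y)[[u]],-dw+ud).
$$
After $u$ is inverted, it becomes an isomorphism of connections
$$
\bigl(H^*(\rC(\MF(w))((u)),b+uB),\nabla\bigr)\cong\bigl(H^*(\Omega(Y)((u)),-dw+ud),\nabla^w\bigr).
$$
\end{theorem}

We know of three earlier approaches. In \cite{Shk} the category is replaced by the endomorphism algebra of Dyckerhoff's generator \cite{Dyck}. The connection is then carried through two completed cyclic complexes by a long series of commutator calculations, and the isomorphism on Hochschild homology is imported from \cite{CT,Dyck,Seg}. Efimov \cite{Ef} extends the theorem to smooth varieties and non-isolated critical loci, a generality we do not treat. His argument in the affine case is the shortest earlier one known to us. It uses a connection on the Hochschild complexes of the second kind of curved dg categories, two comparison theorems of Polishchuk and Positselski \cite{PP}, and the Hochschild--Kostant--Rosenberg theorem. Tu \cite{Tu} obtains a version with deformation parameters from the formality theorems for Hochschild cochains and chains.

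Our proof uses none of these results, and no completed complexes or curved categories. It rests on two observations.

The first is that the connections can be compared without transporting $\nabla$ to another complex. The complicated part of $\nabla$ is the Cartan homotopy operator $I_\delta$ of the differential. Since $\delta=[D,-]$ and $D^2=w$, the Cartan formula for the \emph{element} $D$ reads
$$
I_\delta=2I_w-uL_D+[b+uB,I_D],
$$
where $L_D$ inserts $D$ into a chain. Under the supertrace map, $I_w$ produces the term $w/u^2$ of \eqref{nablaw}, while $L_D$ accounts for the difference between the length of a chain and the degree of a form.

The second is that the Hochschild complex is a complex of free $R$-modules whose cohomology is supported at the origin. So the quasi-isomorphism can be checked on the fiber at the origin. That fiber is computed by a bar resolution, and the supertrace map reduces to a triangular matrix of size $2^k$.

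The tools are not new. The supertrace map is Segal's \cite{Seg}, in the form used in \cite{BW,CKK}; it is an algebraic relative of the cocycle of \cite{JLO}. The Cartan formula is due to Rinehart \cite{Ri} and Getzler \cite{Get}. Our use of it is an infinitesimal substitute for the translation by $D$ in \cite{Seg,Shk}, and resembles the transgression argument of \cite{GS}. Proposition \ref{cartan}~b) and the homotopy $w\,d$ in Corollary \ref{compare} also occur in \cite{Shk}. Detecting acyclicity by means of the Koszul factorization is an idea from \cite{Dyck}, which we apply to the Hochschild complex itself. Our notation for chains adapts Quillen's algebra cochains \cite{Qu} and the translation maps of \cite{Seg}. Everything we need from these sources is proved below.

\bigskip
{\bf Organization of the paper.} Section \ref{cyclic} contains the definitions. Section \ref{mf} states four propositions and derives Theorem \ref{main} from them. Appendix \ref{formulas} sets up the notation in which we compute, and Appendix \ref{proofs} proves the propositions.

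\bigskip
{\bf Conventions.} We work over $\C$, and $\otimes$ means $\otimes_\C$. Complexes are $\ZZ$-graded, and $[\,,\,]$ is the supercommutator. The parity of $a$ is $|a|$, and $|sa|:=|a|+1$.

\section{Cyclic complexes of dg categories and their $u$-connections}\label{cyclic}

\subsection{Mixed complexes and $u$-connections}

A \emph{mixed complex} $(\rC,b,B)$ is a $\ZZ$-graded space with two anticommuting odd differentials. Following \cite{Shk}, a \emph{$u$-connection} on it is an operator $\nabla=\frac{d}{du}+\mathscr{A}(u)$ on $\rC((u))$, with $\mathscr{A}(u)$ even and $\C((u))$-linear, such that
$$
[\nabla,b+uB]=\frac1{2u}(b+uB).
$$
Such an operator preserves cycles and boundaries, so it acts on cohomology. For example, $\nabla^w$ is a $u$-connection on $(\Omega(Y),-dw,d)$.

\begin{lemma}\label{lift}
A morphism of mixed complexes which is a quasi-isomorphism for $b$ is a quasi-isomorphism for $b+uB$, both over $\C[[u]]$ and over $\C((u))$.
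\end{lemma}
\noindent{\bf Proof.} Its cone $Z$ is acyclic for $b$. If a cycle of $Z[[u]]$ or $Z((u))$ has lowest term $u^m\xi$, then $b\xi=0$, so $\xi=b\zeta$. Subtracting $(b+uB)u^m\zeta$ raises the order of the cycle in $u$. Iterating, we write the cycle as a boundary. \hfill$\Box$

\subsection{The normalized cyclic complex}\label{operators}

Let $\mathscr{D}$ be a small dg category with differential $\delta$. The space $\rC(\mathscr{D})$ is spanned by the $\C$-multilinear symbols
$$
c=a_0[a_1|\ldots|a_n],\qquad a_0:E_0\to E_n,\quad a_i:E_i\to E_{i-1}\quad(1\le i\le n),
$$
of parity $|a_0|+|sa_1|+\ldots+|sa_n|$. \emph{Degenerate} symbols, in which some $a_i$ with $i\geq1$ is an identity morphism, are set equal to zero. Put $\eta_i=|sa_0|+\ldots+|sa_{i-1}|$ and
\begin{align*}
\delta^{(i)}c&=(-1)^{\eta_i}\,a_0[\ldots|\delta a_i|\ldots] &&(0\le i\le n),\\
\mu^{(i)}c&=(-1)^{\eta_i+|a_i|}\,a_0[\ldots|a_ia_{i+1}|\ldots] &&(0\le i<n),\\
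\mu^{(n)}c&=(-1)^{\eta_n|sa_n|+|a_n|}\,a_na_0[a_1|\ldots|a_{n-1}] &&(n\ge1),\\
\rho^{(j)}c&=(-1)^{\eta_j(\eta_{n+1}-\eta_j)}\,1[a_j|\ldots|a_n|a_0|\ldots|a_{j-1}] &&(1\le j\le n+1).
\end{align*}
For $i=0$, the new entry $\delta a_0$ or $a_0a_1$ stands in front of the bracket. Given endomorphisms $z=(z_E)$, one for each object and all of the same parity, put also
$$
z^{(i)}c=(-1)^{\eta_i|sz|}\,a_0[\ldots|a_{i-1}|z|a_i|\ldots]\qquad(1\le i\le n+1).
$$
Outside the indicated ranges these operators are zero. The differentials of the mixed complex $\rC(\mathscr{D})$ are
$$
b=\sum_i\delta^{(i)}+\sum_i\mu^{(i)},\qquad B=\sum_j\rho^{(j)}.
$$

\subsection{The canonical $u$-connection}\label{canonical}

For $\varphi=\delta$ or $\varphi=z$, define
$$
L_\varphi=\sum_i\varphi^{(i)},\qquad \iota_\varphi=\mu^{(0)}\varphi^{(1)},\qquad S_\varphi=\sum_{1\le i<j}\rho^{(j)}\varphi^{(i)},\qquad I_\varphi=\iota_\varphi+uS_\varphi .
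$$
These operators preserve the span of the degenerate symbols, so they are well defined. The operator $I_\delta$ is even, and $I_z$ has the parity of $z$. The canonical connection is
\begin{equation}\label{nabla}
\nabla=\frac{d}{du}+\frac{\Gamma}{u}-\frac{I_\delta}{2u^2},\qquad \Gamma(a_0[a_1|\ldots|a_n])=-\frac n2\,a_0[a_1|\ldots|a_n].
\end{equation}
We do not assume that $\nabla$ is a $u$-connection. For $\MF(w)$ this is part of Corollary \ref{compare}.

\begin{remark}{\rm
In \cite[Section 3]{Shk} the connection is written on two larger complexes: the unnormalized one, and the one with an adjoined unit $e$. Both project onto $\rC(\mathscr{D})$, by killing degenerate symbols and sending $e$ to $1$. The projections are the standard quasi-isomorphisms of mixed complexes \cite[Chapters 1, 2]{Lod}, and they carry the formulas of \cite{Shk} to \eqref{nabla} term by term. Indeed, in the notation used there, $h\tau^j$ becomes $\rho^{(j)}$, $\mathscr{U}(\delta)$ becomes $-\frac12\iota_\delta$, and $\mathscr{V}(\delta)$ becomes $-\frac12S_\delta$, while the extra terms of the unnormalized formula are degenerate. By Lemma \ref{lift}, Theorem \ref{main} says the same thing for all three complexes.}
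\end{remark}

\section{The cyclic complex of matrix factorizations}\label{mf}

From now on $\rC=\rC(\MF(w))$, $\Omega=\Omega(Y)$ and $\fm=(y_1,\ldots,y_k)\subset R$.

\subsection{The supertrace map}

Morphisms in $\MF(w)$ are matrices over $R$. We multiply matrices of forms by the sign rule for the graded tensor product $\Omega\otimes\End_\C(\C^{p|q})$. Then $d=d\otimes1$ is an odd derivation. The supertrace $\str=1\otimes\str$ is left $\Omega$-linear, commutes with $d$, and vanishes on supercommutators. Define an even map $\Phi:\rC\to\Omega$ by
\begin{equation}\label{Phi}
\Phi(a_0[a_1|\ldots|a_n])=\sum_{m_0,\ldots,m_n\ge0}\frac{\str\bigl(a_0(-dD)^{m_0}\,da_1\,(-dD)^{m_1}\cdots da_n\,(-dD)^{m_n}\bigr)}{(n+m_0+\ldots+m_n)!}.
\end{equation}
The factor with exponent $m_i$ is formed from $D_{E_i}$. The sum is finite because $\Omega^p=0$ for $p>k$, and it vanishes on degenerate symbols because $d1=0$.

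\begin{proposition}\label{chain}
$\Phi$ is a morphism of mixed complexes $(\rC,b,B)\to(\Omega,-dw,d)$.
\end{proposition}
\noindent{\bf Proof.} See section \ref{proofchain}. \hfill$\Box$

\medskip
Let $R$ act on $\rC$ by multiplying the entry $a_0$. Then $\rC$ is a free $R$-module, and both $b$ and $\Phi$ are $R$-linear.

\begin{proposition}\label{qis}$\,$

a) Multiplication by each $\partial w/\partial y_i$ is null-homotopic on $(\rC,b)$.

b) $\Phi$ induces a quasi-isomorphism $(\rC/\fm\rC,b)\to(\Omega/\fm\Omega,-dw)$.

c) $\Phi:(\rC,b)\to(\Omega,-dw)$ is a quasi-isomorphism.
\end{proposition}
\noindent{\bf Proof.} See section \ref{proofqis}. \hfill$\Box$

\subsection{Matching the connections}

We use the operators of section \ref{canonical} for $z=D$ and $z=w$.

\begin{proposition}\label{cartan}$\,$

a) $[b+uB,I_D]=I_\delta-2I_w+uL_D$ and $[b+uB,I_w]=uL_w$.

b) $[b+uB,L_D]=2L_w-L_\delta$.
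\end{proposition}
\noindent{\bf Proof.} See section \ref{proofcartan}. \hfill$\Box$

\begin{proposition}\label{images}
$\Phi\,(\Gamma+\frac12L_D)=\Gamma\,\Phi$ and $\Phi\, I_w=-w\,\Phi+\frac u2\,dw\wedge d\,\Phi$.
\end{proposition}
\noindent{\bf Proof.} See section \ref{proofchain}. \hfill$\Box$

\begin{corollary}\label{compare}
$\nabla$ is a $u$-connection on $(\rC,b,B)$, and
$$
\nabla^w\Phi-\Phi\nabla=(-dw+ud)H+H(b+uB),\qquad H:=\frac{\Phi\, I_D+w\,d\,\Phi}{2u^2}.
$$
\end{corollary}
\noindent{\bf Proof.} Commute the first identity of Proposition \ref{cartan} with $b+uB$. The left-hand side gives zero, and the other two identities then yield $[b+uB,I_\delta]=uL_\delta$. Counting lengths of chains gives $[\Gamma,b+uB]=\frac12(b-L_\delta-uB)$. Hence
$$
[\nabla,b+uB]=B+\frac{b-L_\delta-uB}{2u}+\frac{L_\delta}{2u}=\frac{b+uB}{2u}.
$$

Next, substitute the first identity of Proposition \ref{cartan} into \eqref{nabla}:
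$$
\nabla=\frac{d}{du}+\frac{\Gamma+\frac12L_D}{u}-\frac{I_w}{u^2}-\frac{[b+uB,I_D]}{2u^2}.
$$
By Proposition \ref{images},
$$
2u^2(\nabla^w\Phi-\Phi\nabla)=\Phi\,[b+uB,I_D]+u\,dw\wedge d\,\Phi .
$$
Since $u\,dw\wedge d=[-dw+ud,\,w\,d]$, the claim follows from Proposition \ref{chain}. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} By Propositions \ref{chain} and \ref{qis}~c) and Lemma \ref{lift}, $\Phi$ induces isomorphisms on cohomology over $\C[[u]]$ and over $\C((u))$. By Corollary \ref{compare}, the second one intertwines $\nabla$ and $\nabla^w$. \hfill$\Box$

\begin{remark}{\rm
The proof applies unchanged to any full subcategory of $\MF(w)$ containing the Koszul factorization $N$ of section \ref{proofqis}. This includes the algebra $A_w=\End(N)$ used in \cite{Shk}. It also applies when $R$ is replaced by its localization at an isolated critical point at the origin, which is the version needed for the applications in \cite[Section 5]{Shk}.}
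\end{remark}

\appendix

\section{Formulas for chains with odd entries}\label{formulas}

\subsection{Reduction to odd entries}

It suffices to check our operator identities on chains $a_0[a_1|\ldots|a_n]$ in which every $a_i$ is odd. This is the usual device of auxiliary odd parameters. Extend scalars to the exterior algebra on odd constants $g_0,\ldots,g_n$, which are pulled out of a chain by the rule
$$
a_0[\ldots|g\,a_i|\ldots]=(-1)^{\eta_i}\,g\cdot a_0[\ldots|a_i|\ldots].
$$
The signs in section \ref{operators} are those of the Koszul rule. Thus each operator $T$ defined there, given by the same formula over the larger ring of scalars, satisfies $T(gc)=(-1)^{|T|}gT(c)$. So does $\Phi$, because $|da_i|=|sa_i|$ and $dD$ is even. Replacing an even $a_i$ by the odd element $g_ia_i$ therefore multiplies both sides of a homogeneous identity by the same factor $\pm g_i$. The original identity is recovered as the coefficient of $g_i$.

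\subsection{Angle brackets}

Fix a chain $c=a_0[a_1|\ldots|a_n]$ with odd entries. Regard the $a_i$ as blocks of endomorphisms of $E=E_0\oplus\ldots\oplus E_n$. The summands are distinguished by their indices, even if some of them are the same object. Put
$$
a=a_0,\qquad x=a_1+\ldots+a_n .
$$
For endomorphisms $f_0,\ldots,f_r$ of $E$, define
$$
f_0\br{f_1,\ldots,f_r}=\sum_{m_0,\ldots,m_r\geq0}f_0[\,\underbrace{x|\ldots|x}_{m_0}|f_1|\underbrace{x|\ldots|x}_{m_1}|\ldots|f_r|\underbrace{x|\ldots|x}_{m_r}\,].
$$
On the right, every entry is expanded into blocks, and only the cyclically composable strings of blocks are kept. The sum is finite because $x$ is strictly triangular. The only such string containing $a$ once, and otherwise blocks of $x$, is $a_0,a_1,\ldots,a_n$. Hence
$$
c=a\bro .
$$

Expansion into blocks commutes with the operators of section \ref{operators} and leaves $\Phi$ unchanged. The reason is that $1$, $w$ and $D$ are block diagonal, and that products and supertraces of block matrices are sums over composable blocks. We may therefore compute with the unexpanded sums. Since $|sx|$ is even, the copies of $x$ do not affect any $\eta_i$. For $z=D$ or $w$, the definitions give directly
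\begin{equation}\label{values}
\begin{aligned}
Bc&=1\br{a}, &\qquad \Gamma c&=-\tfrac12\,a\br{x},\\
L_zc&=a\br{z}, & L_\delta c&=(\delta a)\bro+a\br{\delta x},\\
I_zc&=-(az)\bro+u\cdot1\br{a,z}, & I_\delta c&=-(a\,\delta x)\bro+u\cdot1\br{a,\delta x}.
\end{aligned}
\end{equation}
To describe $b$ and $\Phi$, set
$$
X=D-x,\qquad f'=[X,f],\qquad K=\delta x-x^2=w-X^2,\qquad F=-dX .
$$
Thus $X$ is odd, while $K$ and $F$ are even.

\begin{lemma}\label{rules} Let $f_0,\ldots,f_r$ be homogeneous, and let $\eta_i=|sf_0|+\ldots+|sf_{i-1}|$.

a) Let $M$ be the expression $\sum_i\mu^{(i)}(f_0[f_1|\ldots|f_r])$, rewritten with angle brackets. Then
\begin{align*}
b(f_0\br{f_1,\ldots,f_r})=M&+\sum_{i=0}^{r}(-1)^{\eta_i}f_0\br{\ldots,f_i',\ldots}\\
&+\sum_{i=1}^{r+1}(-1)^{\eta_i}f_0\br{\ldots,f_{i-1},K,f_i,\ldots}.
\end{align*}
In particular, $b(f\bro)=f'\bro-(-1)^{|f|}f\br{K}$ and $bc=a'\bro+a\br{K}$.

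b) We have
$$
\Phi(f_0\br{f_1,\ldots,f_r})=\sum_{m_0,\ldots,m_r\ge0}\frac{\str(f_0F^{m_0}\,df_1\,F^{m_1}\cdots df_r\,F^{m_r})}{(r+m_0+\ldots+m_r)!}.
$$
\end{lemma}
\noindent{\bf Proof.} a) Sort the terms of $b$ into three kinds. Products of two cyclically adjacent $f$'s give $M$. Differentiating $f_i$, or multiplying it by a cyclically adjacent $x$, replaces it by
$$
(-1)^{\eta_i}\bigl(\delta f_i-xf_i+(-1)^{|f_i|}f_ix\bigr)=(-1)^{\eta_i}f_i'.
$$
Differentiating one $x$, or multiplying two, in the gap after $f_{i-1}$ inserts $(-1)^{\eta_i}(\delta x-x^2)$.

b) In \eqref{Phi} every word of form degree $p$ has weight $1/p!$. Summing over the insertions of $x$ fills each gap with all words in $dx$ and $-dD$, that is, with all powers of $F=dx-dD$. \hfill$\Box$

\section{Proofs for Section \ref{mf}}\label{proofs}

Throughout, $c=a\bro$ is a chain with odd entries, as in Appendix \ref{formulas}.

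\subsection{Proofs of Propositions \ref{chain} and \ref{images}}\label{proofchain}

Write $\{\xi\}=\sum_{p,q\geq0}F^p\xi F^q/(p+q+1)!$. Lemma \ref{rules}~b) gives
$$
\Phi(f_0\bro)=\str(f_0e^F),\qquad \Phi(f_0\br{f_1})=\str(f_0\{df_1\}).
$$
We have $\{[X,F]\}=[X,e^F]$ by the Leibniz rule, $\str\{\xi\}=\str(\xi e^F)$ by cyclicity, and $\{\xi\}=\xi e^F$ whenever $\xi$ commutes with $F$.

Differentiating $K=w-X^2$ gives $dK=dw-[X,F]$. Since $a$ is odd and $dF=0$,
\begin{align*}
\Phi bc&=\str\bigl([X,a]e^F-a[X,e^F]+a\,dw\,e^F\bigr)\\
&=\str[X,ae^F]-dw\wedge\str(ae^F)=-dw\wedge\Phi c,\\
\Phi Bc&=\str\{da\}=\str(da\,e^F)=d\,\Phi c .
\end{align*}
This proves Proposition \ref{chain}.

By \eqref{values}, $(\Gamma+\frac12L_D)c=\frac12a\br{X}$. Its image under $\Phi$ is $-\frac12\str(aFe^F)$, which equals $\Gamma\,\str(ae^F)$ because $F$ is a matrix of $1$-forms. Next, $\Phi\iota_wc=-w\,\Phi c$. Finally, $da$ is even and there are $(m+1)(m+2)/2$ triples with $p+q+r=m$, so
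$$
\Phi S_wc=\sum_{p,q,r\geq0}\frac{\str(F^p\,da\,F^q\,dw\,F^r)}{(p+q+r+2)!}=\frac12\,dw\wedge\str(da\,e^F)=\frac12\,dw\wedge d\,\Phi c .
$$
This proves Proposition \ref{images}. \hfill$\Box$

\subsection{Proof of Proposition \ref{qis}}\label{proofqis}

\noindent{\it Part a):} Let $\partial=\partial/\partial y_i$ act on matrices entry by entry. Define an odd operator on $\rC$ by
$$
P(a_0[a_1|\ldots|a_n])=(-1)^{|a_0|}\bigl((a_0\,\partial D)[a_1|\ldots|a_n]-(a_0\,\partial a_1)[a_2|\ldots|a_n]\bigr),
$$
where the second term is absent for $n=0$. It obeys the Koszul rule and commutes with expansion into blocks, so Appendix \ref{formulas} applies to it. We have $Pc=-(a\,\partial X)\bro$ and
\begin{align*}
bPc&=-(a'\,\partial X)\bro+(a\,\partial X)\br{K}+(a\,[X,\partial X])\bro,\\
Pbc&=\phantom{-}(a'\,\partial X)\bro-(a\,\partial X)\br{K}+(a\,\partial K)\bro .
\end{align*}
Since $[X,\partial X]+\partial K=\partial(X^2+K)=\partial w$, we get $bP+Pb=\partial w$.

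\medskip
\noindent{\it Part b):} For an object $E$, put $\bar E=E/\fm E$. This is a complex because $w\in\fm$. Write $w=\sum y_iw_i$, and consider the Koszul factorization
$$
N=R\otimes\Lambda(\theta_1,\ldots,\theta_k),\qquad D_N=\kappa+\sum_iw_i\theta_i,\qquad \kappa=\sum_iy_i\frac{\partial}{\partial\theta_i}.
$$
Let $\varepsilon:N\to\C$ set all $y_i$ and $\theta_i$ equal to zero. Then $\varepsilon D_N=0$, and $\varepsilon:(N,\kappa)\to\C$ is the Koszul resolution of $R/\fm$.

We claim that the surjective chain map
\begin{equation}\label{koszul}
\Hom_R(E,N)\to\bar E^*,\qquad f\mapsto\varepsilon f,
\end{equation}
is a quasi-isomorphism. Its kernel $\Hom_R(E,\ker\varepsilon)$ is graded by the degree in the $\theta$'s, and is acyclic for $\kappa$ because $E$ is free. The operator $\kappa$ lowers this degree by one, and the other terms of $\delta$ do not lower it. So if a cycle $f$ in the kernel has lowest component $f_p$, then $\kappa f_p=0$, and $f_p=\kappa g$ with $g$ of degree $p+1$. The cycle $f-\delta g$ lies in degrees greater than $p$. Degrees are at most $k$, so repeating this step shows that $f$ is a boundary. The claim follows.

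The complex $\rC/\fm\rC$ is the Hochschild complex in which $a_0$ is taken from the bimodule
$$
\Hom_\C(\bar E_0,\bar E_n)=\bar E_n\otimes\bar E_0^*.
$$
Let $\rC'$ be the one in which $a_0$ is taken from $\bar E_n\otimes\Hom_R(E_0,N)$. Then \eqref{koszul} gives a map $\rC'\to\rC/\fm\rC$. It is a quasi-isomorphism on each quotient of the increasing filtration by the length $n\geq0$, hence a quasi-isomorphism.

Moving the factor $\bar E_n$ to the right end identifies $\rC'$ with the normalized bar resolution of the module $E\mapsto\bar E$, evaluated at $N$. The usual contraction $f[a_1|\ldots|a_n]v\mapsto1_N[f|a_1|\ldots|a_n]v$ retracts this complex onto the subcomplex $1_N\otimes\bar N$. Therefore
$$
j:\bar N\to\rC/\fm\rC,\qquad j(v)=v\otimes\varepsilon\in\End_\C(\bar N),
$$
is a quasi-isomorphism.

It remains to see that $\Phi j:\bar N\to\Omega/\fm\Omega$ is bijective. These spaces have bases $\theta_J$ and $dy_J$, indexed by the subsets $J\subset\{1,\ldots,k\}$. Up to sign, the form $\Phi j(\theta_J)=\str\bigl((\theta_J\otimes\varepsilon)e^{-dD_N}\bigr)$ is the matrix entry of $e^{-dD_N}$ leading from $\theta_J$ to $1$, where
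$$
dD_N=\sum_i dy_i\,\frac{\partial}{\partial\theta_i}+\sum_i dw_i\,\theta_i .
$$
At least $|J|$ factors $dD_N$ are needed to get from $\theta_J$ to $1$. With exactly $|J|$ factors, only the commuting terms $dy_i\,\partial/\partial\theta_i$ with $i\in J$ contribute, and their $|J|!$ orderings cancel the factorial in the exponential. Thus
$$
\Phi j(\theta_J)=\pm\,dy_J+(\text{forms of degree greater than }|J|),
$$
and $\Phi j$ is bijective.

\medskip
\noindent{\it Part c):} Let $Z_0$ be the cone of $\Phi$, and put $Z_i=Z_0/(y_1,\ldots,y_i)Z_0$. Since $Z_0$ is free over $R$, there are exact sequences of complexes
\begin{equation}\label{ses}
0\to Z_{i-1}\xrightarrow{\ y_i\ }Z_{i-1}\to Z_i\to0 .
\end{equation}
The partial derivatives of $w$ annihilate $H^*(\rC,b)$ by a). They also annihilate $H^*(\Omega,-dw)$, contraction with $-\partial/\partial y_i$ being a homotopy. By the Nullstellensatz, the ideal they generate contains a power of $\fm$. Hence a power of $\fm$ annihilates $H^*(Z_0)$, and by \eqref{ses} the same is true of every $H^*(Z_i)$.

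If $Z_i$ is acyclic, then \eqref{ses} shows that $y_i$ acts bijectively on $H^*(Z_{i-1})$. It also acts nilpotently, so $Z_{i-1}$ is acyclic. By b), $Z_k$ is acyclic, and therefore so is $Z_0$. \hfill$\Box$

\subsection{Proof of Proposition \ref{cartan}}\label{proofcartan}

\noindent{\it Part a):} Let $z$ be $D$ or $w$, and put $\sigma=(-1)^{|sz|}$, so that
$$
[b+uB,I_z]=(b+uB)I_z+\sigma I_z(b+uB).
$$
The operator $\iota_z$ replaces the front entry $f$ of a chain by $-fz$ if $f$ is odd, and by $\sigma fz$ if $f$ is even. From \eqref{values} and Lemma \ref{rules}~a),
\begin{align*}
b\,\iota_zc&=-(a'z)\bro+(az')\bro+\sigma\,(az)\br{K},\\
\sigma\,\iota_zbc&=(a'z)\bro-\sigma\,(az)\br{K},\\
B\iota_zc+\sigma\,\iota_zBc&=-1\br{az}+z\br{a},\\
b\,S_zc&=a\br{z}+1\br{az}-z\br{a}-1\br{a',z}-1\br{a,z'}\\
&\qquad-1\br{K,a,z}-1\br{a,K,z}-\sigma\cdot1\br{a,z,K},\\
\sigma\,S_zbc&=1\br{a',z}+1\br{K,a,z}+1\br{a,K,z}+\sigma\cdot1\br{a,z,K}.
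\end{align*}
To check the last line, recall that $S_z$ inserts $z$, cuts the chain somewhere after $z$, and moves the tail to the front. In $S_z(a\br{K})$, the entry $K$ lies after the cut, before $z$, or between $z$ and the cut. The respective signs are $\sigma$, $\sigma$ and $1$.

The chains $BS_zc$ and $S_zBc$ are degenerate. Adding up, we obtain
$$
[b+uB,I_z]c=(az')\bro-u\cdot1\br{a,z'}+u\cdot a\br{z}.
$$
Now $w'=0$ and $D'=[D-x,D]=2w-\delta x$. Comparison with \eqref{values} gives both identities.

\medskip
\noindent{\it Part b):} We have $BL_Dc=1\br{a,D}+1\br{D,a}=L_DBc$, and
\begin{align*}
bL_Dc&=a'\br{D}+a\br{K,D}+a\br{D,K}+a\br{D'}-(aD+Da)\bro,\\
L_Dbc&=a'\br{D}+a\br{K,D}+a\br{D,K}.
\end{align*}
The difference is $a\br{2w-\delta x}-(\delta a)\bro=(2L_w-L_\delta)c$. \hfill$\Box$

\end{document}
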